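\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Comm}{\mathcal Comm}
\newcommand{\Mag}{\mathcal Mag}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lr}[1]{(\!(#1)\!)}

\begin{document}

\title{Koszulness for Colorings of Cyclic Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all colored cyclic operads $\cC$ for which the Hadamard product $\cC\otimes\cO$, graded by total weight, is Koszul for every Koszul cyclic operad $\cO$. For these $\cC$ we compute the bar homology of $\cC\otimes\cO$ whether or not $\cO$ is Koszul, over any field. As an application, the operads for invariant inner products on modules and on algebras, and the dioperad for invariant co-inner products, are each Koszul if and only if $\cO$ is. We also show that, up to reversal, exactly seven infinite input/output colorings preserve Koszulness of cyclic operads with $\cO(1)=k$.
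\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Invariant inner products for a cyclic operad $\cO$ go back to \cite{GeK}. In \cite{LT}, Longoni and Tradler described modules with such an inner product by a colored operad $\widehat\cO$. They proved that $\widehat\cO$ is Koszul when $\cO$ is a binary cyclic quadratic Koszul operad in characteristic $0$. The operad $\widehat\cO$ is obtained by coloring the legs of $\cO$ in prescribed ways, and two later results are of the same kind. Poirier and Tradler \cite{PT} proved Koszulness of the dioperad of associative algebras with a co-inner product. Khoroshkin \cite{Kh} obtained Koszul dioperads by coloring legs as inputs and outputs, provided that $\cO$ has a quadratic Gr\"obner basis with caterpillar normal forms. This leads to the question of exactly which colorings preserve Koszulness, and we answer it here.

Each of these constructions is a Hadamard product $\cC\otimes\cO$, where $\cC$ is a weight graded colored cyclic operad which does not depend on $\cO$. We call $\cC$ a \emph{pattern}. Its operations with two legs form an algebra $\Lambda$, which acts on every leg of the space $\cC\lr n$ of operations with $n$ legs. In section \ref{sec-operad} we introduce two conditions. The pattern is \emph{invertible} if all compositions
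\[
\cC\lr n\otimes^{\mathbb L}_\Lambda\cC\lr{n'}\to\cC\lr{n+n'-2}
\]
are quasi-isomorphisms. It is \emph{linear} if each $\cC\lr n$ has a linear resolution over $\Lambda^{\otimes n}$. The first condition is a derived version of the invertible operads of Dyckerhoff and Kapranov \cite{DK}, see also \cite{W}.

Recall that an operad $\cP$ is Koszul if the homology of its bar complex $B\cP$ is concentrated on the trees in which every vertex has weight one. Products of Koszul operads need not be Koszul, see \cite{V}. Our main theorem says that the two conditions above are exactly what is needed, and that they are detected by two operads. These are the commutative operad $\Comm$ and the free cyclic operad $\cF$ on one unary and one binary operation, both fully symmetric.

\begin{Main}
For a pattern $\cC$ over any field, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cC\otimes\cO$ is Koszul for every Koszul cyclic operad $\cO$.
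\item[(b)] $\cC\otimes\Comm$ and $\cC\otimes\cF$ are Koszul.
\item[(c)] $\cC$ is invertible and linear.
\end{enumerate}
If these hold and $\cC\lr n\neq0$ for all $n\geq 2$, then $\cC\otimes\cO$ is Koszul if and only if $\cO$ is.
\end{Main}

The generators of $\cO$ may have any arities $\geq1$, and no Gr\"obner basis or finiteness is assumed. The proof occupies section \ref{sec-koszul}. It also shows that, for invertible $\cC$ and any connected $\cO$,
\[
H\big(B(\cC\otimes\cO)\lr n\big)\cong\Tor^{\Lambda^{\otimes n}}\big(\cC\lr n,\Lambda_0^{\otimes n}\big)\otimes H\big(B\cO\lr n\big)\qquad(n\geq3).
\]

In section \ref{sec-inner} we apply this to inner products. We obtain the theorem of \cite{LT} together with its converse, without the restrictions on the field and on the generators. We also obtain the corresponding statements for an inner product on the algebra itself and for a co-inner product. The latter extends the theorem of \cite{PT}, for co-inner products of degree $0$, from the associative operad to all Koszul cyclic operads.

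More patterns preserve Koszulness if one only considers operads with $\cO(1)=k$. They are characterized in section \ref{sec-diop}. There we also list all infinite input/output colorings with this property; up to reversal there are seven (theorem \ref{seven}). For these, the Gr\"obner basis hypothesis of \cite{Kh} is unnecessary. The coloring with at least one input and at least one output, which turns $\Comm$ into the Frobenius dioperad, is not among them: it fails already for a free operad.

\section{Inner products and co-inner products}\label{sec-inner}

We begin with the three examples which motivate the general construction. Let $\cO$ be a connected weight graded cyclic operad over a field $k$, and write $\cO\lr S$ for its operations with set of legs $S$, so that $\cO\lr{n+1}=\cO(n)$. In each example we declare certain colorings $\chi$ of $S$ to be admissible. We place a copy of $\cO\lr S$ in each admissible coloring, with its weight raised by a number $w(\chi)$, and we compose as in $\cO$.

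For $\widehat\cO$ the colors are the algebra and module inputs $a,m$ and the corresponding outputs $\bar a,\bar m$. The other two examples have one input color $i$ and one output color $o=\bar\imath$, and $(p,q)$ stands for $p$ outputs and $q$ inputs. There are always at least two legs.
\[
\begin{array}{c|l|c|c}
&\text{admissible colorings }\chi&w(\chi)&V_\chi\\ \hline
\widehat\cO& na+\bar a,\quad na+m+\bar m&0&k\\
& na+2m&1&\sgn_2\\ \hline
\cO^{\rm ip}&(1,q)&0&k\\
&(0,q)&1&\ker(\mathrm{sum}:k^q\to k)\\ \hline
\cO^{\rm co}&(p,q),\quad p\geq1&p-1&\sgn_p
\end{array}
\]
Here $\sgn_2$ refers to the two module inputs and $\sgn_p$ to the outputs. The first example is the operad of \cite{LT}, with the empty output omitted. The second describes $\cO$-algebras $A$ with a symmetric invariant map $A\otimes A\to k$, and the third those with a symmetric invariant element of $A\otimes A$. For the associative operad, $\cO^{\rm co}$ is the dioperad $\mathcal V^{(0)}$ of \cite{PT}.

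\begin{Prop}\label{inner}
Let $\cP$ be one of $\widehat\cO$, $\cO^{\rm ip}$, $\cO^{\rm co}$. Then $\cP$ is Koszul if and only if $\cO$ is. For any $\cO$, any admissible coloring $\chi$ of a set $S$ with $|S|\geq3$, and all $j$, there is an equivariant isomorphism
\[
H^j\big(B\cP\lr{S,\chi}\big)\cong V_\chi\otimes H^j\big(B\cO\lr S\big).
\]
\end{Prop}

\begin{proof}
By lemma \ref{rules}, theorem \ref{main} and formula \eqref{formula} below, it suffices to check two things.
\begin{itemize}
\item For each nonempty proper part $X$ of an admissible coloring there is a color $[X]$ such that, for nonempty $Y$, the coloring $X+Y$ is admissible exactly when $[X]+Y$ is.
\item Let $\Delta_\chi$ be the simplicial complex of those sets of legs whose colors can be raised simultaneously without losing admissibility. Then the reduced homology of $\Delta_\chi$ is $V_\chi$, placed in dimension $w(\chi)-1$.
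\end{itemize}
To raise a color means to change $m$ to $\bar m$ for $\widehat\cO$, to change $i$ to $o$ for $\cO^{\rm ip}$, and to change $o$ to $i$ for $\cO^{\rm co}$.

For $\widehat\cO$, delete all copies of $a$ from $X$. Put $[X]=a$ if nothing remains, $[X]=c$ if a single leg of color $c$ remains, and $[X]=\bar a$ if two legs remain. In the other two cases put $[X]=o$ if $X$ contains an output, and $[X]=i$ otherwise. This gives the first property.

For the colorings with $w(\chi)=0$, the complex $\Delta_\chi$ has only the empty face. It consists of two points for $na+2m$, and of $q$ points for $(0,q)$. For $\cO^{\rm co}$ its faces are the proper subsets of the set of outputs, so it is the boundary of a simplex with $p$ vertices. This gives the second property.
\end{proof}

The complex $\mathbf D(\widehat{\cO^!})$ of \cite{LT} is, up to a sign twist, the linear dual of $B(\widehat{\cO^!})$. Thus proposition \ref{inner}, applied to $\cO^!$, gives the vanishing of its homology outside degree $0$, which is \cite[Theorem 9]{LT}. The representation $\ker(k^q\to k)$ also occurs in the complex with which Getzler and Kapranov \cite{GeK} derive the universal invariant bilinear form of an algebra over a Koszul cyclic operad. The case $\cO^{\rm ip}$ is an operadic counterpart of their computation.

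\section{The operad $\cC\otimes\cO$}\label{sec-operad}

In this section we define patterns and the two conditions of the main theorem, and we make these conditions explicit for colorings.

Throughout, $k$ is an arbitrary field. Vector spaces may carry an internal grading with the usual sign rule, which plays no further role. A \emph{tree} has at least one vertex, all its vertices have valence at least $2$, and its legs are labeled. By an \emph{edge} we always mean an internal edge. Such trees have no nontrivial automorphisms, and for this reason the characteristic of $k$ does not matter.

\begin{Def}
Let $C$ be a finite set with an involution $c\mapsto\bar c$. A \emph{$C$-colored cyclic operad} $\cP$ has a vector space $\cP\lr{S,\chi}$ for each finite set $S$ with $|S|\geq2$ and each $\chi:S\to C$, functorially in color preserving bijections. It has compositions which join a leg of color $c$ to a leg of color $\bar c$, and units $1_c$ with legs of colors $c,\bar c$. The compositions are equivariant, symmetric, associative and unital, see \cite{GeK,DH}. We put $\cP\lr S=\bigoplus_\chi\cP\lr{S,\chi}$.

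All our operads are graded by a \emph{weight} in $\mathbb N=\{0,1,\dots\}$, which is preserved by bijections and is additive under composition. We write $\cP_+$ for the part of positive weight, and call $\cP$ \emph{connected} if the units form a basis of the part of weight $0$. The letter $\cO$ always denotes a connected cyclic operad with one color.
\end{Def}

Colored operads and dioperads are special cases. One takes an input and an output copy of each color, and lets the involution exchange them.

\begin{Def}
A \emph{pattern} is a colored cyclic operad $\cC$ such that the units form a basis of the weight $0$ part $\Lambda_0$ of the algebra $\Lambda=\cC\lr2$. Operations with more legs may have weight $0$. We define
\[
(\cC\otimes\cO)\lr{S,\chi}=\cC\lr{S,\chi}\otimes\cO\lr S,
\]
with composition in each factor and with the sum of the two weights. This operad is connected, and $(\cC\otimes\cO)_+=(\Lambda_+\otimes1)\oplus(\cC\otimes\cO_+)$.
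\end{Def}

Exchanging the two legs is an anti-involution of $\Lambda$. We may therefore regard the action of $\Lambda$ on a leg as a left or as a right action.

\begin{Def}\label{conditions}
For legs $s\in S$ and $s'\in S'$, let $G(S,S')$ be the two-sided bar complex, augmented by the composition along $s$ and $s'$:
\[
\cdots\to\cC\lr S\otimes_{\Lambda_0}\Lambda_+\otimes_{\Lambda_0}\cC\lr{S'}\to
\cC\lr S\otimes_{\Lambda_0}\cC\lr{S'}\to\cC\lr{S\sqcup S'\smallsetminus\{s,s'\}}.
\]
The pattern $\cC$ is \emph{invertible} if all $G(S,S')$ are acyclic. It is \emph{linear} if, for all $S$ and $r$, the space
\[
\Tor_r^{\Lambda^{\otimes S}}\big(\cC\lr S,\Lambda_0^{\otimes S}\big)
\]
is concentrated in weight $r$.
\end{Def}

If $|S|=2$, then $G(S,S')$ is the augmented bar resolution of $\cC\lr{S'}$, so it is acyclic for every pattern. For $|S|=2$ the above $\Tor$ is $\Tor_r^\Lambda(\Lambda_0,\Lambda_0)$. Hence linearity includes the condition that $\Lambda$ is a Koszul algebra.

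\begin{Exa}
Take one color and $\cC\lr S=k[x_s:s\in S]/(\sum_s x_s)$, with the $x_s$ of weight $1$. To compose along $s$ and $s'$, eliminate $x_s$ and $x_{s'}$ and multiply. Then $\cC\otimes\cO$ describes $\cO$-algebras with a derivation. The space $\cC\lr S$ is free over $\Lambda=k[x]$ at each leg, and tensoring over $\Lambda$ imposes $x_s+x_{s'}=0$, so $\cC$ is invertible. It is linear because $\cC\lr S$ is the quotient of $\Lambda^{\otimes S}$ by one linear form.
\end{Exa}

The colorings are the following patterns. For $C=\{i,o\}$ they are, apart from the weights, those considered in \cite{Kh}.

\begin{Def}
A \emph{rule} is a set $\cR$ of finite multisets of colors, each with at least two elements, together with a function $w:\cR\to\mathbb N$, such that:
\begin{itemize}
\item if $X+c$ and $Y+\bar c$ lie in $\cR$, then so does $X+Y$, and $w(X+Y)=w(X+c)+w(Y+\bar c)$;
\item all $c+\bar c$ lie in $\cR$, and $w$ is positive on the other members with two elements.
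\end{itemize}
The members of $\cR$ are called \emph{admissible}. The pattern $k\cR$ has a copy of $k$, of weight $w(\chi)$, in each admissible coloring $\chi$, and is zero in the other colorings. Compositions are given by multiplication. We write $\cO_\cR=k\cR\otimes\cO$.
\end{Def}

The three lists in section \ref{sec-inner} are rules. Given a rule, write $c\leq d$ if $c+\bar d\in\cR$. This relation is reflexive and transitive, and it is antisymmetric by the conditions on $w$. If $X+d\in\cR$ and $c\leq d$, then $X+c\in\cR$.

\begin{Lem}\label{rules}
Let $\cR$ be a rule, and let $X,Y$ denote nonempty multisets of colors.
\begin{enumerate}
\item The pattern $k\cR$ is invertible if and only if, whenever $X+Y\in\cR$, the poset
\[
I(X,Y)=\{c\in C: X+c\in\cR,\ Y+\bar c\in\cR\}
\]
is nonempty and has vanishing reduced homology over $k$.
\item This holds if, for each proper part $X$ of a member of $\cR$, there is a color $[X]$ with $X+Y\in\cR\Leftrightarrow[X]+Y\in\cR$ for all $Y$.
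\item Suppose that each color has at most one color strictly above it. For admissible $\chi$, let $\Delta_\chi$ be the complex of those sets of legs whose colors can be strictly raised, simultaneously, to give an admissible coloring. Then the component of coloring $\chi$ of $\Tor_r$ in definition \ref{conditions} is $\widetilde H_{r-1}(\Delta_\chi;k)$, in weight $w(\chi)$. The components of the other colorings vanish.
\end{enumerate}
\end{Lem}

\begin{proof}
Color $S\smallsetminus s$ by $X$ and $S'\smallsetminus s'$ by $Y$. If $X+Y\notin\cR$, this component of $G(S,S')$ is zero. Otherwise the last term is $k$, and the term with $r$ factors $\Lambda_+$ has as a basis the chains $c_0>\dots>c_r$ with $X+c_0\in\cR$ and $Y+\bar c_r\in\cR$. These are the chains in $I(X,Y)$, and the differential is the simplicial one. This proves (1).

Under the hypothesis of (2), the color $\overline{[X]}$ lies in $I(X,Y)$. It is the greatest element, since $X+c\in\cR$ implies $[X]+c\in\cR$. Hence $I(X,Y)$ is contractible.

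For (3), use the bar resolution of $\Lambda_0$ on each leg. There are no chains of three colors, so each leg carries at most one factor from $\Lambda_+$, and this factor raises its color. The resulting complex is the augmented chain complex of $\Delta_\chi$.
\end{proof}

\section{Koszulness of $\cC\otimes\cO$}\label{sec-koszul}

We now come to the main theorem. We first fix our conventions for the bar complex.

\begin{Def}
Let $\cP$ be a connected colored cyclic operad. For a tree $\tau$, let $\cP_+(\tau)$ be the space of decorations of its vertices by $\cP_+$, with colors $c,\bar c$ at the two ends of each edge. Give every edge an odd symbol, and let $\Det(\tau)$ be the line spanned by the product of these symbols. The \emph{bar complex} is
\[
B\cP\lr S=\bigoplus_{\text{trees }\tau\text{ with legs }S}\cP_+(\tau)\otimes\Det(\tau).
\]
Its differential is the sum, over all edges, of the maps which remove the symbol and compose along the edge. We define the \emph{degree} to be the weight minus the number of vertices. It is nonnegative, and the differential raises it by one.

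A complex is \emph{pure} if $H^j=0$ for all $j\neq0$. The operad $\cP$ is \emph{Koszul} if all $B\cP\lr S$ are pure.
\end{Def}

For colored operads and dioperads this is the usual bar complex up to a shift. For $\cO$ it becomes the bar complex of the underlying operad once a leg is chosen as the root. So this is the usual notion of Koszulness, under which the cobar construction of $H^0(B\cP)$ resolves $\cP$, see \cite{GK,F,G,L,LV}. We will use that, over any field, free operads on generators of weight $1$ are Koszul, and that $\Comm$, with $\Comm\lr n$ in weight $n-2$, is Koszul with $\dim H^0(B\Comm\lr n)=(n-2)!$ for $n\geq3$, see \cite{F}.

\begin{Thm}\label{main}
For a pattern $\cC$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cC\otimes\cO$ is Koszul for every Koszul cyclic operad $\cO$.
\item[(b)] $\cC\otimes\Comm$ and $\cC\otimes\cF$ are Koszul.
\item[(c)] $\cC$ is invertible and linear.
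\end{enumerate}
If these hold and $\cC\lr n\neq0$ for all $n\geq2$, then $\cC\otimes\cO$ is Koszul if and only if $\cO$ is.
\end{Thm}

The complex $B(\cC\otimes\cO)$ splits according to the weight coming from $\cO$. The summand where this weight is zero is the bar complex of the algebra $\Lambda$. It occurs only for $|S|=2$, and it is pure exactly when $\Lambda$ is Koszul. We denote the sum of the other summands by $B^+(\cC\otimes\cO)$. To study it, we separate the roles of $\cC$ and $\cO$ by means of a complex attached to a single tree.

\begin{Def}
A \emph{system of cuts} of a tree $T$ is a choice of a finite number of points, possibly zero, on each edge and each leg. The cuts divide $T$ into \emph{pieces}. We decorate each piece which contains a vertex of $T$ by an element of $\cC$, and each other piece by an element of $\Lambda_+$, with matching colors at the cuts. Every cut carries an odd symbol.

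Let $K(T)$ be the direct sum of the spaces of such decorations, over all systems of cuts. The differential is the sum of all ways to erase a cut and compose the two adjacent decorations. The degree is
\[
(\text{weight})+(\text{number of vertices of }T)-(\text{number of pieces}).
\]
It is nonnegative, because each piece contains a vertex or has positive weight.
\end{Def}

For the corolla with legs $S$ we write $K(S)$. This is $\cC\lr S$ with the bar resolution of $\Lambda_0$ attached to each leg. Therefore
\begin{equation}\label{corolla}
H(K(S))=\Tor^{\Lambda^{\otimes S}}\big(\cC\lr S,\Lambda_0^{\otimes S}\big),
\end{equation}
where the weight $w$ part of $\Tor_r$ has degree $w-r$. In particular, $\cC$ is linear if and only if all $K(S)$ are pure.

For a collection $E$, let $E(T)$ be the tensor product of its values on the vertices of $T$. All filtrations below are finite in each weight.

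\begin{Lem}\label{reduction}
Let $\cC$ be a pattern, and let $T$ run over the trees with legs $S$.
\begin{enumerate}
\item If $\cO$ is free on a collection $E$ of weight $1$, then there is an isomorphism of complexes $B^+(\cC\otimes\cO)\lr S\cong\bigoplus_TK(T)\otimes E(T)$.
\item For any $\cO$ there is a quasi-isomorphism $Z(S)\to B^+(\cC\otimes\cO)\lr S$, where
\[
Z(S)=\bigoplus_TK(T)\otimes B\cO(T),
\]
and the differential of $Z(S)$ is that of the tensor products plus a term which increases the number of vertices of $T$ by one.
\end{enumerate}
Both maps respect degrees, weights, colorings and permutations of $S$.
\end{Lem}

\begin{proof}
Let $\cO$ be free on $E$. Each vertex $x$ of a tree $\tau$ in $B^+(\cC\otimes\cO)$ is decorated either by $\Lambda_+\otimes1$ or by $\cC\otimes E(T_x)$ for some tree $T_x$, and the second kind occurs at least once. Substitute $T_x$ for each vertex of the second kind, and forget the vertices of the first kind. This produces a tree $T$, on which the edges of $\tau$ form a system of cuts. Conversely, $\tau$ and the $T_x$ are recovered from $T$ and the cuts. Contracting an edge of $\tau$ erases a cut and leaves the factor $E(T)$ unchanged. This proves (1).

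For (2) we use the bar-cobar resolution $W\cO$ of \cite{GK,GeK}, written in the manner of \cite{BV}. It is the free cyclic operad on $B\cO$. Thus $W\cO_+$ is spanned by trees decorated by $\cO_+$ with two kinds of edges: bar edges, which carry an odd symbol, and free edges. The differential is $d'-d''$. Both terms remove the symbol of a bar edge; then $d'$ contracts the edge, while $d''$ declares it free.

There is a map of operads $W\cO\to\cO$ which kills the trees with a bar edge and composes the others. The inclusion of the corollas is a chain map which is a section of it. Filter the cokernel of this inclusion by the number of vertices. Only $d''$ remains, and each decorated tree contributes a nonempty tensor product of acyclic two-term complexes, one for each edge. So $W\cO\to\cO$ is a quasi-isomorphism. Filtering by the number of vertices of $\tau$ and using the K\"unneth formula, we see that
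\[
B^+(\cC\otimes W\cO)\to B^+(\cC\otimes\cO)
\]
is a quasi-isomorphism as well.

The substitution used for (1), with $E=B\cO$, identifies the source with $Z(S)$. The bar differential becomes the differential of $K(T)$, and $d'$ becomes that of $B\cO(T)$. The term $d''$ splits a vertex of $T$ in two. Finally, the degree on $K(T)\otimes B\cO(T)$ equals the total weight minus the number of pieces minus the number of bar edges. Hence the map preserves degrees.
\end{proof}

The next lemma contains the main point. In the presence of bivalent vertices, purity of the complexes $K(T)$ forces them to be acyclic.

\begin{Lem}\label{acyclic}
For a pattern $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is invertible.
\item $K(T)$ is acyclic for every tree $T$ with at least one edge.
\item $K(T)$ is pure for every tree $T$ with at least one edge whose vertices have valence $2$ or $3$.
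\end{enumerate}
\end{Lem}

\begin{proof}
For an edge $e$ of $T$, filter $K(T)$ by the number of cuts which do not lie on $e$. We call this the $e$-filtration. In the associated graded complex only cuts on $e$ are erased. This complex is therefore a direct sum, over the systems of cuts outside $e$ and over the colors at these cuts and at the legs, of complexes
\begin{equation}\label{graded}
G(U,U')_\chi\otimes N.
\end{equation}
Here $U$ and $U'$ are the sets of legs of the two pieces which contain the endpoints of $e$ when $e$ is cut, and the subscript denotes the summand of a fixed coloring. The space $N$ consists of the decorations of the pieces away from $e$, and has zero differential. This shows that (1) implies (2). Clearly (2) implies (3).

Assume (3). We first show that $K(T)$ is acyclic if $T$ is trivalent and has an edge $e$. Let $T^+$ be obtained by inserting a bivalent vertex $u$ which divides $e$ into $e_1$ and $e_2$. The systems without a cut on $e_1$ span a subcomplex of $K(T^+)$. This subcomplex is $K(T)$ with its degree raised by one, since $T^+$ has one more vertex. In the quotient there is always a cut on $e_1$. So, when $e_2$ is cut, the piece containing $u$ has two legs. For the $e_2$-filtration of the quotient, all terms \eqref{graded} therefore have $|U|=2$, and these are acyclic for any pattern. It follows that
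\[
H^j(K(T))\cong H^{j+1}(K(T^+))\qquad\text{for all }j.
\]
The left side vanishes for $j<0$, and by (3) the right side vanishes for $j\geq0$. Thus $K(T)$ is acyclic.

We now prove that $G(S,S')$ is acyclic in weight $w$, by induction first on $|S|+|S'|$ and then on $w$. We may assume $|S|,|S'|\geq3$. Choose trivalent trees with legs $S$ and $S'$, and join $s$ to $s'$ to obtain a tree $T$ with a distinguished edge $e$. The lowest term of the $e$-filtration of $K(T)$ is $G(S,S')$. Consider any other term \eqref{graded}. If an edge other than $e$ is cut, then $|U|+|U'|<|S|+|S'|$, because a piece with $r$ trivalent vertices has $r+2$ legs. Otherwise $|U|+|U'|=|S|+|S'|$ and some leg is cut, so that $N$ has positive weight. In both cases the term is acyclic in weight $w$ by induction. Hence, in weight $w$, the complex $G(S,S')$ has the same homology as $K(T)$, which is zero. This proves (1).
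\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose first that $\cC$ is invertible and $\cO$ is arbitrary. The trees with at least one edge span a subcomplex of $Z(S)$. Filtering it by the number of vertices of $T$, we see from lemma \ref{acyclic} that it is acyclic. The quotient is $K(S)\otimes B\cO\lr S$. By lemma \ref{reduction} we obtain an equivariant isomorphism of graded spaces
\begin{equation}\label{formula}
H\big(B^+(\cC\otimes\cO)\lr S\big)\cong H(K(S))\otimes H\big(B\cO\lr S\big).
\end{equation}
By \eqref{corolla}, this is the formula stated in the introduction.

If (c) holds and $\cO$ is Koszul, then both factors on the right of \eqref{formula} lie in degree $0$. Since $\Lambda$ is Koszul as well, (a) follows. Clearly (a) implies (b).

Assume (b). Lemma \ref{reduction}(1), applied to $\cF$, shows that $K(T)$ is pure whenever all vertices of $T$ have valence $2$ or $3$. In particular $K(S)$ is pure for $|S|=2$, and $\cC$ is invertible by lemma \ref{acyclic}. We may thus apply \eqref{formula} to $\Comm$. For $|S|\geq3$ the space $H(B\Comm\lr S)$ is nonzero and lies in degree $0$, so $K(S)$ is pure. This proves (c).

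Finally, assume (c) and $\cC\lr S\neq0$. In the lowest weight in which $\cC\lr S$ is nonzero, $K(S)$ has no terms with cuts. So $H(K(S))\neq0$, and this space lies in degree $0$. If $\cC\otimes\cO$ is Koszul, then \eqref{formula} shows that $B\cO\lr S$ is pure.
\end{proof}

\section{The dioperads $\cO_\cR$}\label{sec-diop}

In this section we restrict to \emph{reduced} operads, that is, to those with $\cO(1)=k$. The proof of lemma \ref{acyclic} used a bivalent vertex, and we will see that invertibility is no longer necessary. Call a tree \emph{stable} if all its vertices have valence at least $3$.

\begin{Prop}\label{stable}
Let $\cC$ be a pattern. Then $\cC\otimes\cO$ is Koszul for every reduced Koszul cyclic operad $\cO$ if and only if $\Lambda$ is Koszul and $K(T)$ is pure for every stable tree $T$.
\end{Prop}

\begin{proof}
For necessity, apply lemma \ref{reduction}(1) to the free cyclic operad with one generator of each valence $\geq3$. Conversely, if $\cO$ is reduced, then $B\cO\lr2=0$, so only stable trees occur in $Z(S)$. If $\cO$ is Koszul, each $K(T)\otimes B\cO(T)$ is pure. Filtering by the number of vertices of $T$ shows that $Z(S)$ is pure.
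\end{proof}

For rules with the two colors $i$ and $o=\bar\imath$, the operad $\cO_\cR$ is a dioperad, possibly with operations without inputs or without outputs. In this case the criterion can be solved completely. As before, $(p,q)$ means $p$ outputs and $q$ inputs. Let $\Mag$ be the free cyclic operad on one fully symmetric binary operation.

\begin{Thm}\label{seven}
Let $\cR$ be a rule on $\{i,o\}$ with infinitely many members. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cO_\cR$ is Koszul for every reduced Koszul cyclic operad $\cO$.
\item[(b)] $\Comm_\cR$ and $\Mag_\cR$ are Koszul.
\item[(c)] Up to exchanging inputs and outputs, $\cR$ consists of $(1,1)$ and the types $(p,q)$ in one of the following rows.
\end{enumerate}
\[
\begin{array}{llll}
\cR_1:&p=1,&p+q\geq2,&w=0,\\
\cR_2:&p\text{ odd},&p+q\geq2,&w=0,\\
\cR_3:&p\leq1,&p+q\geq2,&w=1-p,\\
\cR_4:&p\geq1,&p+q\geq2,&w=p-1,\\
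\cR_5:&p\leq1,&p+q\geq3,&w=0,\\
\cR_6:&p\geq1,&p+q\geq3,&w=0,\\
\cR_7:&p\geq0,&p+q\geq3,&w=0.
\end{array}
\]
Of these, exactly $\cR_1,\dots,\cR_4$ preserve Koszulness of all cyclic operads, reduced or not.
\end{Thm}

\begin{proof}
We first show that (c) implies (a). For $\cR_2$, let $[X]=o$ if $X$ has an odd number of outputs. For the other rules, let $[X]=o$ if $X$ has an output. In all remaining cases let $[X]=i$.

The rules $\cR_3$ and $\cR_4$ were treated in proposition \ref{inner}. The rules $\cR_1$ and $\cR_2$ are invertible by lemma \ref{rules}(2), and they are linear because $\Lambda_+=0$ and $w=0$. So theorem \ref{main} applies to these four. The rules $\cR_5,\cR_6,\cR_7$ are not invertible. Indeed, $I(X,X)$ consists of two incomparable points, where $X=2i$ for $\cR_5$ and $X=2o$ for the other two. This proves the last assertion.

Let $\cR$ be one of $\cR_5,\cR_6,\cR_7$. If $X$ is a proper part of an admissible coloring and $|X|\geq2$, then
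\begin{equation}\label{weak}
X+\overline{[X]}\in\cR,\qquad\text{and}\qquad X+Y\in\cR\Leftrightarrow[X]+Y\in\cR\quad\text{for }|Y|\geq2.
\end{equation}
Fix a stable tree $T$ and an admissible coloring $\chi$ of its legs. Since $\Lambda_+=0$ and $w=0$, the summand $K(T)_\chi$ has as a basis the ways to cut and orient some of the edges so that all pieces are admissible. The degree is the number of uncut edges.

We prove that $K(T)_\chi$ is pure by induction on the number of edges, the case of a corolla being clear. Choose a vertex $v$ which meets exactly one edge $e$, and let $X$ be the coloring of the legs at $v$. Deleting $v$ gives a stable tree $T'$ in which $e$ is a leg. Consider the subcomplex in which $e$ is either uncut, or is cut so that the leg $e$ of $T'$ has color $[X]$. By \eqref{weak}, erasing the cut on $e$ is a bijection from the basis elements of the second kind to those of the first. So this subcomplex is the cone of an isomorphism, and is acyclic. In the quotient, $e$ is cut with the other orientation. The quotient is zero if this makes $v$ inadmissible. Otherwise it is the summand of $K(T')$ for one coloring, with the same degrees, and is pure by induction. Now proposition \ref{stable} gives (a).

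Clearly (a) implies (b). Assume (b). A Koszul operad is generated in weight $1$, because its indecomposables of weight $r$ give bar homology in degree $r-1$. The type $(p,q)$ has weight $w(p,q)+p+q-2$ in $\Comm_\cR$. Hence $\cR$ is generated by its bivalent types with $w=1$ and its trivalent types with $w=0$, and these determine both $\cR$ and $w$. By the first part of the proof, the same is true of $\cR_1,\dots,\cR_7$. The types $(0,2)$ and $(2,0)$ cannot both occur, since their composite has weight $0$. Up to reversal, there are two cases.

\emph{Case 1: neither $(0,2)$ nor $(2,0)$ occurs.} Then $w=0$, and $\cR$ is determined by the set $P=\{p:(p,3-p)\in\cR\}$. As $\cR$ is infinite, $P$ is not $\varnothing$, $\{0\}$ or $\{3\}$. The sets
\[
\{1\},\quad\{1,3\},\quad\{0,1\},\quad\{1,2,3\},\quad\{0,1,2,3\}
\]
give $\cR_1,\cR_2,\cR_5,\cR_6,\cR_7$. Up to reversal, it remains to exclude $\{0,3\}$, $\{0,1,3\}$ and $\{1,2\}$. By lemma \ref{reduction}(1) for $\Mag$, it suffices to find a trivalent tree $T$ for which $K(T)$ is not pure.

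For the first two sets, composing $(0,3)$ with $(3,0)$ shows that $(2,2)\in\cR$. Take the tree with two vertices, each carrying one input leg and one output leg. Cutting its edge would produce a piece of type $(2,1)\notin\cR$. So $K(T)_\chi$ is one-dimensional and lies in degree $1$.

For $P=\{1,2\}$, the rule consists of all $(p,q)$ with $p,q\geq1$. Take a central vertex joined to three other vertices, each of which carries one input leg and one output leg. Every way to cut and orient at most two edges is allowed. If all three edges are cut, we must exclude the two orientations which make the central vertex a source or a sink. The dimensions of $K(T)_\chi$ in degrees $0,1,2,3$ are thus $6,12,6,1$. The Euler characteristic is $-1$, so the complex is not pure.

\emph{Case 2: $(0,2)$ occurs.} It has weight $1$. Since $\cR$ is infinite, it has a trivalent type. Let $p_0$ be the largest number of outputs of such a type. The trivalent types with fewer outputs are obtained from it by composing with $(0,2)$, and so have positive weight. Hence $\cR$ is generated by $(0,2)$ and $(p_0,3-p_0)$. For $p_0=0$ the rule is finite. For $p_0=1$ it is $\cR_3$, and for $p_0=2$ it is the reverse of $\cR_4$.

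If $p_0=3$, all trivalent types occur, and $(4,0)\in\cR$ with $w=1$. Consider $B\Comm_\cR$ in type $(4,0)$, where the weight is $3$. In degree $0$ there are three trees, each with two vertices $(3,0)$ joined through a vertex $(0,2)$. In degree $1$ there are six trees with two trivalent vertices, and in degree $2$ there is the corolla. The Euler characteristic is $3-6+1<0$, which contradicts (b). This proves (c).
\end{proof}

\begin{Exa}
The rules $\cR_6$ and $\cR_7$ turn $\Comm$ into the Koszul duals of the dioperads of quasi-Lie and pseudo-Lie bialgebras, up to reversal, see \cite{Kh}. By theorem \ref{seven}, these two colorings give a Koszul dioperad for every reduced Koszul cyclic operad.
\end{Exa}

\begin{Exa}
Let $\cR$ be the rule $p,q\geq1$ with $w=0$. Then $\Comm_\cR$ is the Frobenius dioperad, which is Koszul by \cite{G}. The above proof shows that $\Mag_\cR$ is not Koszul: its bar complex has homology in odd degree in type $(3,3)$. Since $\Mag$ has no relations, a quadratic Gr\"obner basis alone is not sufficient for this rule, and some further hypothesis, such as the one on normal forms in \cite{Kh}, is needed.
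\end{Exa}

Theorem \ref{seven} concerns the weight inherited from $\cO$ and $w$. It does not decide for which individual operads a rule outside the list gives a Koszul dioperad, and it does not treat regradings such as the one for the rule $p=q$, where the operations with four legs are given weight $1$.

\end{document}
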